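\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Non-existence of quasi-particles in the one-dimensional Fermi polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a particle of arbitrary finite mass coupled to $N$ free fermions on a circle, at fixed density, and prove that Anderson's orthogonality catastrophe survives the recoil of the particle. For every non-zero interaction of finite range and every non-zero total momentum, the quasi-particle weight is bounded by a negative power of $N$. For repulsive interactions, the contact interaction included, this also holds at momentum zero, and in the thermodynamic limit the spectral measure of the particle has no atom at any energy. The proof needs no integrability, no small parameter and no regularity of the mass shell.
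\end{abstract}

\section{Introduction}
This paper is about a single particle moving through a one-dimensional ideal Fermi gas, a system known as the Fermi polaron. Total momentum is conserved, so the Hamiltonian splits into fiber operators $H(\xi)$. The quasi-particle weight $Z_N(\xi)$ is the squared overlap of the ground state of $H(\xi)$ with the unperturbed Fermi sea of $N$ fermions. For an infinitely heavy particle, P.~W.~Anderson \cite{Anderson} argued that the overlap vanishes like a power of $N$. Upper bounds of this form were proven by H.~K\"uttler, P.~Otte and W.~Spitzer in one dimension \cite{KOS} and by M.~Gebert, H.~K\"uttler and P.~M\"uller in any dimension \cite{GKM}; see also \cite{GKMO}. These proofs depend on the perturbed ground state being a Slater determinant.

For finite mass the recoil couples the fermions to each other and this structure is lost. In three dimensions recoil is expected to remove the catastrophe. In one dimension the catastrophe has long been predicted to persist for every mass \cite{OFN,RoschKopp}. One case is exactly solvable, namely equal masses with a contact interaction \cite{McGuire}. There H.~Castella and X.~Zotos obtained the exponent from the Bethe ansatz \cite{CastellaZotos}; see also \cite{GPZ}. In the other cases the prediction rests on effective low energy theories, which express the exponent through derivatives of the mass shell $\Sigma(\xi)=\inf\sigma(H(\xi))$, see \cite{KamenevGlazman,ISG}. To our knowledge it has not been proven in any of these cases, even at weak coupling. Moreover, the mass shell of a heavy particle is expected to have cusps \cite{Lamacraft}, so a proof for all momenta should not rely on its derivatives.

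The same obstacle occurs for a particle coupled to a massless Bose field. D.~Hasler and I.~Herbst \cite{HaslerHerbst} excluded ground states in the Pauli-Fierz model by taking the soft limit in the pull-through formula, assuming that the mass shell has a non-zero derivative. T.~N.~Dam \cite{Dam} dispensed with this assumption in the Nelson model. He observed that the pull-through formula only has to be controlled on a cone in which the recoil is dominated by the energy denominator, since a cone retains a fixed share of the infrared divergence at each scale. The information that he needs on the mass shell comes from its symmetry and from variational inequalities.

We adapt this idea to the Fermi polaron and prove that $Z_N(\xi)\leq CN^{-\gamma}$ for all masses, all non-zero interactions of finite range and all $\xi\neq0$. For repulsive interactions we include $\xi=0$ and obtain the same bound at every energy. Dam's cone surrounds the directions orthogonal to $\xi$ and to the velocity. There are no such directions in one dimension, so we place the cone in the momentum-energy plane, around the energy axis. The part of the bosons is played by Tomonaga's density modes \cite{Tomonaga,MattisLieb}. The model has no form factor from which their coupling to the particle could be read off. We show that the coupling cannot vanish by localized versions of Bloch's argument against persistent currents \cite{Bohm} and of the virial theorem \cite{Weidmann}, together with the symmetry $\Sigma(-\xi)=\Sigma(\xi)$.

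\section{Notation and preliminaries}
Let $N$ be an odd positive integer, $L=\pi N$, $\TT=\RR/L\ZZ$ and $\TT^*=(2/N)\ZZ$. In these units the density is $1/\pi$ and the Fermi momentum is $1$. Momenta $k,l,q$ used as indices belong to $\TT^*$. We write $\cF_n$ for the antisymmetric subspace of $L^2(\TT^n)$, and $a_k,a_k^\dagger$ for the fermionic annihilation and creation operators of the plane wave $L^{-1/2}e^{ikx}$. Exactly $N$ points of $\TT^*$ satisfy $|k|<1$ and none satisfies $|k|=1$. The Fermi sea $\Omega\in\cF_N$ is the Slater determinant of the plane waves with $|k|<1$. Excitations are counted by
\[
n_k=a_k^\dagger a_k\quad (|k|>1),\qquad n_k=a_ka_k^\dagger\quad (|k|<1).
\]
For $\zeta:\RR\to\RR$ and $q\neq0$ we define
\[
\rho_0(\zeta)=\sum_{|k|>1}\zeta(k)n_k-\sum_{|k|<1}\zeta(k)n_k,\qquad
\rho_q(\zeta)=\sum_k\zeta(k-q/2)\,a_{k-q}^\dagger a_k,
\]
and $d_q(\zeta)=\rho_q(\zeta)-\rho_0(\zeta)$. Note that $\rho_0(\zeta)$ differs from $\sum_k\zeta(k)a_k^\dagger a_k$ by a constant. With $m(k)=k$, the momentum and the excitation energy of the gas are
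\[
P=\rho_0(m),\qquad T=\rho_0(m^2-1)=\sum_k|k^2-1|\,n_k .
\]
On $\cF_N$ we have $\rho_0(1)=0$, and hence $T=\rho_0(m^2)$.

The form domain $\cQ_n$ of $T$ in $\cF_n$ consists of the functions in the Sobolev space $H^1$, so it is contained in $\cD(P)$. We give it the norm
\[
\|\psi\|_+^2=\|\psi\|^2+\|T^{1/2}\psi\|^2+\|P\psi\|^2,
\]
and write $\|\cdot\|_-$ for the norm of the dual space $\cQ_n^*\supset\cF_n$. Polynomials in finitely many $a_k,a_k^\dagger$ act boundedly between the spaces $\cQ_n$ and between their duals. Commutation relations are understood as identities of maps from form domains to dual spaces. It suffices to check them between Slater determinants of plane waves, whose span is dense in $\cQ_n$.

For $A\subset\RR$ and $x\in\RR$ put $a_A(x)=L^{-1/2}\sum_{k\in A}e^{ikx}a_k$ and $a(x)=a_\RR(x)$. Then $\|a(x)\psi\|^2$ is the density of $\psi$ at $x$. If $A$ is bounded, the anticommutation relations give
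\begin{equation}\label{eq:CAR}
\|a_A(x)\|^2=\{a_A(x),a_A(x)^*\}=L^{-1}\#(A\cap\TT^*).
\end{equation}

\begin{lemma}\label{Lem:Field}
There is a universal constant $C$ such that for $\Lambda\geq2$ and $\psi\in\cQ_n$
\begin{align}
\|a_{\{|k|>\Lambda\}}(x)\psi\|&\leq C\Lambda^{-1/2}\|T^{1/2}\psi\|,\label{eq:high}\\
\|a(x)\psi\|&\leq C\Lambda^{1/2}\|\psi\|+C\Lambda^{-1/2}\|T^{1/2}\psi\|.\label{eq:field}
\end{align}
\end{lemma}
\begin{proof}
By the Cauchy-Schwarz inequality the left side of \eqref{eq:high} is at most $\|T^{1/2}\psi\|$ times the square root of $L^{-1}\sum_{|k|>\Lambda}(k^2-1)^{-1}\leq C/\Lambda$. For the momenta $|k|\leq\Lambda$ use \eqref{eq:CAR}.
\end{proof}

\begin{lemma}\label{Lem:Algebra}
Let $\zeta,\zeta'$ be real functions of compact support.
\begin{enumerate}
\item[\textup{(1)}] $\rho_q(\zeta)^*=\rho_{-q}(\zeta)$, $[\rho_q(\zeta),P]=q\rho_q(\zeta)$ and $[\rho_q(\zeta),T]=2q\rho_q(m\zeta)$.
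\item[\textup{(2)}] $[\rho_q(\zeta),\rho_{-q'}(\zeta')]=\sum_k\sigma(k-(q-q')/2)\,a^\dagger_{k-q+q'}a_k$, where
\[
\sigma(y)=\zeta(y+q'/2)\zeta'(y+q/2)-\zeta(y-q'/2)\zeta'(y-q/2).
\]
\item[\textup{(3)}] If $0<\pm q\leq1/2$ and $\zeta(k)=0$ for $\pm k\leq-1/2$, then $d_q(\zeta)\Omega=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are the second quantizations of identities which are immediate on a single plane wave. In (3) take $q>0$, the other case being symmetric. If $a_{k-q}^\dagger a_k\Omega\neq0$ then $k-q<-1$, so $k-q/2<-3/4$ and $\zeta(k-q/2)=0$. Also $\rho_0(\zeta)\Omega=0$.
\end{proof}

\section{The operator and the main result}
\noindent\textbf{Hypothesis 1:} We have $b>0$, and $v$ is a non-zero finite real Borel measure on $\RR$ with support in an interval $[-R,R]$, $R\geq1$.
\medskip

The Hamiltonian of the particle, with position $y$, and the $N$ fermions is
\[
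-b\,\partial_y^2-\sum_{j=1}^N\partial_{x_j}^2+\sum_{j=1}^Nv(x_j-y),
\]
where $v$ is periodized. Thus $b$ is the mass of a fermion divided by the mass of the particle. In the coordinates $x_j-y$, and after subtraction of the energy of the Fermi sea, the fiber of total momentum $\xi\in\TT^*$ is the form sum
\[
H(\xi)=b(\xi-P)^2+T+V,\qquad \langle\eta,V\psi\rangle=\int\langle a(x)\eta,a(x)\psi\rangle\,v(dx).
\]
We use this formula for all $\xi\in\RR$ and on every $\cF_n$. Unless something else is said, $H(\xi)$ acts on $\cF_N$, and $\Sigma(\xi)$ is the bottom of its spectrum there.

From now on a number $K\geq1$ is fixed. The letters $C,c$ denote positive constants which depend only on $b,v,R$ and $K$, and $C_\Lambda$ may also depend on a parameter $\Lambda$. None of them depends on $N$.

\begin{lemma}\label{Lem:Basic}
Assume Hypothesis 1.
\begin{enumerate}
\item[\textup{(1)}] For all $n$ and $\xi\in\RR$, $H(\xi)$ is selfadjoint on $\cF_n$ with form domain $\cQ_n$, and $H(\xi)\geq-C$.
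\item[\textup{(2)}] If $|\xi|\leq K+1$, then $c\|\psi\|_+^2-C\|\psi\|^2\leq\langle\psi,H(\xi)\psi\rangle\leq C\|\psi\|_+^2$. In particular $\|\psi\|_+\leq C(\|\psi\|+\|H(\xi)\psi\|)$ on $\cD(H(\xi))$.
\item[\textup{(3)}] $\Sigma(-\xi)=\Sigma(\xi)\leq b\xi^2+v(\RR)/\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
A large $\Lambda$ in \eqref{eq:field} gives $\pm V\leq\frac12T+C$. This and the KLMN theorem imply (1) and (2). Complex conjugation in position space changes the sign of $P$ and preserves $T$ and $V$, so $\Sigma$ is even. The upper bound in (3) is the energy of $\Omega$.
\end{proof}

\noindent\textbf{Hypothesis 2:} The interaction is repulsive. That is, $v=g\delta_0+v_0(x)\,dx$ with $g\geq0$ and $v_0\geq0$, where $v_0$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$.
\medskip

Let $\mu_{N,\xi}$ be the spectral measure of $H(\xi)$ in the vector $\Omega$. It is the spectral function of the particle, and $Z_N(\xi)=\mu_{N,\xi}(\{\Sigma(\xi)\})$.

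\begin{theorem}\label{Thm:Main}
Assume Hypothesis 1. There are $C,\gamma>0$, depending only on $b,v,R$ and $K$, such that
\begin{equation}\label{eq:main}
\mu_{N,\xi}([E-\omega,E+\omega])\leq C(\omega+N^{-1})^\gamma
\end{equation}
for all odd $N$ and all $\omega\geq0$, in each of the following cases:
\begin{enumerate}
\item[\textup{(1)}] $K^{-1}\leq|\xi|\leq K$ and $E=\Sigma(\xi)$.
\item[\textup{(2)}] Hypothesis 2 holds, $|\xi|\leq K$, and either $E=\Sigma(\xi)$ or $|E|\leq K$.
\end{enumerate}
In particular $Z_N(\xi)\leq CN^{-\gamma}$ in both cases.
\end{theorem}

The standard model has $v=g\delta_0$. It satisfies Hypothesis 1 for every $g\neq0$ and Hypothesis 2 for every $g>0$. For $|\xi|\leq K$ the measures $\mu_{N,\xi}$ are supported in $[-C,\infty)$ and have bounded mean, so they form a tight family. Under Hypothesis 2, every weak limit point as $N\to\infty$ has a locally H\"older continuous distribution function by \eqref{eq:main}. Thus the spectral function has no delta peak at any energy.

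The theorem does not identify the true exponent, and it leaves open the case $\xi=0$ for interactions that are not repulsive. Some condition on $v$ should be needed in that case, because the exponent predicted in \cite{KamenevGlazman} vanishes at $\xi=0$ when the polaron energy is stationary as a function of the density.

\section{Proof of Theorem \ref{Thm:Main}}
In this section and in the appendices we assume Hypothesis 1, $|\xi|\leq K$, and $E=\Sigma(\xi)$ or $|E|\leq K$. Then $|E|\leq C$ by Lemma \ref{Lem:Basic}. We write $H=H(\xi)$. For $0<\omega\leq1$ and $|q|\leq1$ we introduce, in analogy with \cite{HaslerHerbst,Dam}, the normalized resolvent
\[
Q(q,\omega)=-i\omega\,(H(\xi-q)-E-i\omega)^{-1}.
\]
The spectral theorem gives $\|Q(q,\omega)\|\leq1$ and $\|(H(\xi-q)-E)Q(q,\omega)\|\leq\omega$, and the same bounds hold for the adjoint. By Lemma \ref{Lem:Basic}(2) and duality,
\begin{equation}\label{eq:Qdual}
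\|Q(q,\omega)\eta\|\leq C\|\eta\|_- .
\end{equation}
Define $\psi_0=\Omega$, $\psi_1=Q(0,\omega)\psi_0$, $\psi_2=Q(0,\omega)\psi_1$ and
\[
f(\omega)=\|\psi_1\|^2=\int\frac{\omega^2}{(\lambda-E)^2+\omega^2}\,\mu_{N,\xi}(d\lambda).
\]
Given $0<\gamma\leq1$, we call $\omega\in(0,1]$ a \emph{$\gamma$-flat scale} if
\[
f(\omega)\geq\omega^2\qquad\text{and}\qquad\omega f'(\omega)\leq\gamma f(\omega).
\]
We will show that for small $\gamma$ there is no such scale above a fixed multiple of $1/N$. At a $\gamma$-flat scale we put $\theta=\|\psi_1\|$ and $\psi=\psi_2/\|\psi_2\|$. The constants $C$ and $C_\Lambda$ below do not depend on $\gamma$ or $\omega$.

\begin{lemma}\label{Lem:Flat}
Let $\omega$ be $\gamma$-flat. Then $\theta^2/2\leq\|\psi_2\|^2\leq\theta^2$, $\|\psi_j\|_+\leq C\theta$ for $j=1,2$, and $\|(H-E)\psi\|\leq\sqrt\gamma\,\omega$.
\end{lemma}
\begin{proof}
The three quantities $\frac12\omega f'(\omega)$, $\|\psi_1\|^2-\|\psi_2\|^2$ and $\omega^{-2}\|(H-E)\psi_2\|^2$ all equal
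\[
\int\frac{\omega^2(\lambda-E)^2}{((\lambda-E)^2+\omega^2)^2}\,\mu_{N,\xi}(d\lambda),
\]
so they lie in $[0,\gamma\theta^2/2]$. This gives the first and the last claim. The second follows from Lemma \ref{Lem:Basic}(2), since $\|(H-E)\psi_j\|\leq\omega\leq\theta$.
\end{proof}

Let $\Lambda\geq4$. Denote by $\cZ$ the real Lipschitz functions with support in $[-3\Lambda,3\Lambda]$, and by $\cZ_\pm$ those among them which vanish for $\pm k\leq-1/2$. We write $\Lip(\zeta)$ for the Lipschitz constant. Multiplication by $m$ preserves $\cZ_\pm$, and $\|\zeta\|_\infty+\Lip(m\zeta)\leq C_\Lambda\Lip(\zeta)$. Using a fixed Lipschitz partition of unity, we split every $\zeta\in\cZ$ as
\begin{equation}\label{eq:split}
\zeta=\zeta_++\zeta_-,\qquad\zeta_\pm\in\cZ_\pm,\qquad\Lip(\zeta_\pm)\leq C_\Lambda\Lip(\zeta).
\end{equation}
For $\varepsilon>0$ define the cone
\[
\cC_\varepsilon=\{(q,\omega)\in\TT^*\times(0,1]\mid0<|q|\leq\varepsilon\omega\}.
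\]

\begin{lemma}\label{Lem:Cone}
There is $\varepsilon_\Lambda\in(0,1/2]$, depending only on $b,v,R,K$ and $\Lambda$, with the following property. If $\omega$ is $\gamma$-flat, $(q,\omega)\in\cC_{\varepsilon_\Lambda}$ and $\zeta\in\cZ_{\sgn q}$, then
\[
\|d_q(\zeta)\psi\|\leq C_\Lambda\Lip(\zeta)\frac{|q|}{\omega}\qquad\text{and}\qquad\|\rho_q(\zeta)\psi\|\leq C_\Lambda\Lip(\zeta).
\]
\end{lemma}
\begin{proof}
Subtract the pull-through formula \eqref{eq:pull2} at $q=0$ from the one at $q$. The result is
\[
d_q(\zeta)H=H(\xi-q)d_q(\zeta)+2q\,d_q(m\zeta)+Y_q(\zeta),
\]
where
\[
Y_q(\zeta)=bq\,(q-2\xi+2P)\rho_0(\zeta)+2q\rho_0(m\zeta)+W_q(\zeta)-W_0(\zeta).
\]
Let $j\in\{1,2\}$. We have $\|P\eta\|_-\leq\|\eta\|$, so Lemmas \ref{Lem:Flat}, \ref{Lem:Pull} and \ref{Lem:UV}(1) give
\begin{equation}\label{eq:Y}
\|Y_q(\zeta)\psi_j\|_-\leq C_\Lambda\Lip(\zeta)|q|\theta .
\end{equation}
Applying $d_q(\zeta)$ to the equation $(H-E-i\omega)\psi_j=-i\omega\psi_{j-1}$, we obtain
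\begin{equation}\label{eq:recursion}
d_q(\zeta)\psi_j=Q(q,\omega)\Big(d_q(\zeta)\psi_{j-1}+\frac{2q}{i\omega}d_q(m\zeta)\psi_j+\frac1{i\omega}Y_q(\zeta)\psi_j\Big).
\end{equation}
Let $M_j$ be the supremum of $\|d_q(\zeta)\psi_j\|$ over $\zeta\in\cZ_{\sgn q}$ with $\Lip(\zeta)\leq1$. It is finite, since $\|d_q(\zeta)\|\leq3N\|\zeta\|_\infty$ on $\cF_N$, and $M_0=0$ by Lemma \ref{Lem:Algebra}(3). From \eqref{eq:Qdual}, \eqref{eq:Y} and \eqref{eq:recursion} we get
\[
M_j\leq M_{j-1}+C_\Lambda\frac{|q|}\omega(M_j+\theta).
\]
Choose $\varepsilon_\Lambda$ so that $C_\Lambda\varepsilon_\Lambda\leq1/2$. Then $M_j$ can be absorbed on the left, and two steps give $M_2\leq C_\Lambda\theta|q|/\omega$. As $\|\psi_2\|^2\geq\theta^2/2$, the first bound follows. The second follows from the first and Lemma \ref{Lem:UV}(1).
\end{proof}

Let $\chi$ be the piecewise linear function which is $1$ on $[-\Lambda,\Lambda]$ and $0$ outside $[-2\Lambda,2\Lambda]$. For $p\in\{0,1,2\}$ we have $\chi m^p\in\cZ$, and Lemma \ref{Lem:UV}(2) applies to $(1-\chi)m^p$.

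\begin{lemma}\label{Lem:Expect}
Let $\omega$ be $\gamma$-flat and $(q,\omega)\in\cC_{\varepsilon_\Lambda}$. For $\zeta\in\cZ$ we have
\begin{equation}\label{eq:expect1}
|\langle\psi,d_q(\zeta)\psi\rangle|+|\langle P\psi,d_q(\zeta)\psi\rangle|\leq C_\Lambda\Lip(\zeta)\frac{|q|}\omega .
\end{equation}
Moreover,
\begin{equation}\label{eq:expect2}
\sum_{p=0}^2|\langle\psi,d_q(m^p)\psi\rangle|+\sum_{p=0}^1|\langle P\psi,d_q(m^p)\psi\rangle|\leq C\Lambda^{-1/4}+C_\Lambda\frac{|q|}\omega .
\end{equation}
\end{lemma}
\begin{proof}
We treat $q>0$; for $q<0$ exchange $\zeta_+$ and $\zeta_-$. Recall that $\|P\psi\|\leq C$. The contribution of $\zeta_+$ to \eqref{eq:expect1} is bounded directly by Lemma \ref{Lem:Cone}. For $\zeta_-$, Lemma \ref{Lem:Algebra}(1) gives
\begin{align*}
\langle\psi,d_q(\zeta_-)\psi\rangle&=\langle d_{-q}(\zeta_-)\psi,\psi\rangle,\\
\langle P\psi,d_q(\zeta_-)\psi\rangle&=\langle d_{-q}(\zeta_-)\psi,P\psi\rangle-q\langle\rho_{-q}(\zeta_-)\psi,\psi\rangle ,
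\end{align*}
and Lemma \ref{Lem:Cone} applies with $-q$ in place of $q$. This proves \eqref{eq:expect1}. To get \eqref{eq:expect2}, use \eqref{eq:expect1} for $\chi m^p$, and Lemma \ref{Lem:UV}(2) at $q$ and at $0$ for $(1-\chi)m^p$.
\end{proof}

We now average over a cross section of the cone. Let $\kappa$ satisfy
\begin{equation}\label{eq:kappa}
8/N\leq\kappa\leq\min\{\varepsilon_\Lambda\omega/2,\,1/R\},
\end{equation}
and let $I=\{q\in\TT^*\mid\kappa/2<|q|\leq\kappa\}$. This set has $|I|\geq\kappa N/4$ elements. Put
\[
u(x)=\frac1{|I|}\sum_{q\in I}\frac{\sin(qx)}q,\qquad A_p=\frac1{|I|}\sum_{q\in I}\frac iq\,\rho_q(m^p)\quad(p=0,1).
\]
With $D_j=-i\partial_{x_j}$ we have, on $\cQ_N$,
\[
A_0=\sum_{j=1}^Nu(x_j),\qquad A_1=\frac12\sum_{j=1}^N\big(u(x_j)D_j+D_ju(x_j)\big).
\]
Both are sums of $N$ terms of size $1/\kappa$. The next lemma says that on $\psi$ they are no larger than a single term. It is the step that is special to one dimension.

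\begin{lemma}\label{Lem:Norm}
If $\omega$ is $\gamma$-flat and \eqref{eq:kappa} holds, then $\|A_p\psi\|\leq C_\Lambda/\kappa$ for $p=0,1$.
\end{lemma}
\begin{proof}
Split $\chi m^p=\zeta_++\zeta_-$ as in \eqref{eq:split}. Then $\kappa A_p=B+B^*+B_\infty$ with
\[
B=\frac1{|I|}\sum_{q\in I}\frac{i\kappa}q\rho_q(\zeta_{\sgn q}),\qquad B_\infty=\frac1{|I|}\sum_{q\in I}\frac{i\kappa}q\rho_q((1-\chi)m^p).
\]
Lemmas \ref{Lem:Cone} and \ref{Lem:UV}(2) give $\|B\psi\|+\|B_\infty\psi\|\leq C_\Lambda$. Furthermore,
\[
\|B^*\psi\|^2=\|B\psi\|^2+\frac1{|I|^2}\sum_{q,q'\in I}\frac{\kappa^2}{qq'}\big\langle\psi,[\rho_q(\zeta_{\sgn q}),\rho_{-q'}(\zeta_{\sgn q'})]\psi\big\rangle .
\]
Each commutator is given by Lemma \ref{Lem:Algebra}(2), with a function $\sigma\in\cZ$ which satisfies $\Lip(\sigma)\leq C_\Lambda$ and $\|\sigma\|_\infty\leq C_\Lambda\kappa$. If $q\neq q'$, the commutator is $\rho_{q-q'}(\sigma)$ and $(q-q',\omega)\in\cC_{\varepsilon_\Lambda}$. Its expectation is then bounded by $C_\Lambda$, by \eqref{eq:expect1} and Lemma \ref{Lem:UV}(1). If $q=q'$, the commutator has norm at most $C_\Lambda\kappa N$ on $\cF_N$, so these terms contribute at most $C_\Lambda\kappa N/|I|\leq C_\Lambda$ in total.
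\end{proof}

\begin{lemma}\label{Lem:Virial}
For every $\delta>0$ there are $\gamma\in(0,1]$ and $N_1$, depending only on $b,v,R,K$ and $\delta$, such that at every $\gamma$-flat scale $\omega\geq N_1/N$ we have
\[
\|(H-E)\psi\|\leq\delta\qquad\text{and}\qquad|\langle\psi,P\psi\rangle|\leq\delta .
\]
If Hypothesis 2 holds, then also $\langle\psi,T\psi\rangle\leq\delta$.
\end{lemma}
\begin{proof}
Let $\kappa=\varepsilon\omega$ with $0<\varepsilon\leq\min\{\varepsilon_\Lambda/2,1/R\}$, and let $N_1=8/\varepsilon$. Then \eqref{eq:kappa} holds, and in particular $L>2R$. The parameters $\Lambda$, $\varepsilon$ and $\gamma$ are chosen at the end.

Let $U_s=e^{-isA_p}$. For $p=0$ this is a gauge transformation, and $U_s^*D_jU_s=D_j-su'(x_j)$. For $p=1$ it is induced by the flow $\varphi_s$ of the vector field $u$ on $\TT$:
\[
(U_s\psi)(x_1,\dots,x_N)=\psi(\varphi_{-s}(x_1),\dots,\varphi_{-s}(x_N))\prod_j\varphi_{-s}'(x_j)^{1/2},
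\]
and $U_s^*D_jU_s=\varphi_s'(x_j)^{-1/2}D_j\varphi_s'(x_j)^{-1/2}$. In both cases $U_s$ preserves $\cQ_N$, and $s\mapsto U_s^*D_jU_s\psi$ is differentiable in $L^2$. Write $H_0=b(\xi-P)^2+T$. On $\cF_N$ we have $P=\sum_jD_j$, and $T=\sum_jD_j^2$ up to a constant. Since $u'(x)=|I|^{-1}\sum_{q\in I}e^{-iqx}$, differentiation gives
\begin{equation}\label{eq:freevar}
\langle U_s\psi,H_0U_s\psi\rangle-\langle\psi,H_0\psi\rangle=-2sG_p+o(s)
\end{equation}
as $s\to0$, where
\[
G_p=\frac1{|I|}\sum_{q\in I}\Re\Big(\langle\psi,\rho_q(m^{p+1})\psi\rangle-b\langle(\xi-P)\psi,\rho_q(m^p)\psi\rangle\Big).
\]
By \eqref{eq:expect2} we may replace $\rho_q$ by $\rho_0$ at a small cost. With $\rho_0(1)=0$, $\rho_0(m)=P$ and $\rho_0(m^2)=T$ this yields
\begin{equation}\label{eq:G}
|G_0-\langle\psi,P\psi\rangle|+\big|G_1-\langle\psi,(T+bP^2-b\xi P)\psi\rangle\big|\leq C\Lambda^{-1/4}+C_\Lambda\varepsilon .
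\end{equation}

On the other hand, put $\eta_s=(U_s-1)\psi$, so that $\|\eta_s\|\leq|s|\|A_p\psi\|$. We have $\psi\in\cD(H)$ and $H-E\geq-C$. Lemmas \ref{Lem:Flat} and \ref{Lem:Norm} therefore give
\begin{align}
\langle U_s\psi,HU_s\psi\rangle-\langle\psi,H\psi\rangle&=2\Re\langle(H-E)\psi,\eta_s\rangle+\langle\eta_s,(H-E)\eta_s\rangle\nonumber\\
&\geq-C_\Lambda|s|\sqrt\gamma/\varepsilon-Cs^2\|A_p\psi\|^2.\label{eq:fullvar}
\end{align}
For $p=0$ the interaction is invariant under $U_s$. Comparing \eqref{eq:freevar} with \eqref{eq:fullvar} for both signs of $s$, we find $|G_0|\leq C_\Lambda\sqrt\gamma/\varepsilon$.

Now let $p=1$ and $s>0$, and assume Hypothesis 2. We have $u(0)=0$ and $u'(0)=1$. Since $\kappa R\leq1$, we also have $xu(x)>0$ for $0<|x|\leq R$. Hence $\varphi_s'(0)=e^s$, and whenever $\varphi_s(x)\in[-R,R]$ the point $x$ lies between $0$ and $\varphi_s(x)$. It follows that $v_0(\varphi_s(x))\leq v_0(x)$ on $\TT$. With $\varrho(x)=\|a(x)\psi\|^2$ we get
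\[
\langle U_s\psi,VU_s\psi\rangle=ge^{-s}\varrho(0)+\int_\TT v_0(\varphi_s(x))\varrho(x)\,dx\leq\langle\psi,V\psi\rangle .
\]
So \eqref{eq:freevar} and \eqref{eq:fullvar} imply $G_1\leq C_\Lambda\sqrt\gamma/\varepsilon$.

Together with \eqref{eq:G}, this shows that $|\langle\psi,P\psi\rangle|$, and under Hypothesis 2 also $\langle\psi,T\psi\rangle$, is at most
\[
C\Lambda^{-1/4}+C_\Lambda\varepsilon+C_\Lambda\sqrt\gamma/\varepsilon .
\]
Choose first $\Lambda$, then $\varepsilon$ and finally $\gamma\leq\min\{1,\delta^2\}$ so that each term is at most $\delta/3$. The bound on $\|(H-E)\psi\|$ then follows from Lemma \ref{Lem:Flat}.
\end{proof}

Without Hypothesis 2 we only know that the gas carries almost no momentum on average. At the bottom of the spectrum, the symmetry of the mass shell turns this into a bound on its energy.

\begin{lemma}\label{Lem:Edge}
Let $K^{-1}\leq|\xi|\leq K$, $0<r\leq1/2$ and $N\geq r^{-2}$. If $\phi\in\cD(H)$ is normalized, $\|(H-\Sigma(\xi))\phi\|\leq r^8$ and $|\langle\phi,P\phi\rangle|\leq r^8$, then $\langle\phi,T\phi\rangle\leq Cr^{1/2}$.
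\end{lemma}
\begin{proof}
By Lemma \ref{Lem:Basic} we have $\|\phi\|_+\leq C$, and both forms $H_\pm=H(\pm\xi)-\Sigma(\xi)$ are non-negative. Since $H_--H_+=4b\xi P$, we have $\langle\phi,H_\pm\phi\rangle\leq Cr^8$. The vector $\eta=\sgn(P)\phi$ satisfies $\|\eta\|_+\leq C$. The Cauchy-Schwarz inequality for $H_+$ and $H_-$ gives
\begin{equation}\label{eq:absP}
4b|\xi|\,\langle\phi,|P|\phi\rangle=|\langle\eta,(H_--H_+)\phi\rangle|\leq Cr^4 .
\end{equation}

Next we find a point where the density of $\phi$ is close to $1/\pi$. Let
\[
X_1=\{|k|<1-r\},\qquad X_2=\{||k|-1|\leq r\},\qquad X_3=\{|k|>1+r\}.
\]
As $|k^2-1|\geq r$ on $X_1\cup X_3$, Parseval's identity gives
\[
\int_\TT\big(\|a_{X_1}(y)^*\phi\|^2+\|a_{X_3}(y)\phi\|^2\big)\,dy=\sum_{k\in X_1\cup X_3}\langle\phi,n_k\phi\rangle\leq C/r .
\]
Hence the integrand is at most $Cr$ at some $y\in[0,r^{-2}]$. By \eqref{eq:CAR} we then have $|\|a_{X_1}(y)\phi\|^2-1/\pi|\leq Cr$ and $\|a_{X_2}(y)\|^2\leq Cr$. Therefore $|\|a(y)\phi\|-\pi^{-1/2}|\leq Cr^{1/2}$.

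Let $|x|\leq R$. We have $\|a(x)\phi\|=\|a(y)e^{i(x-y)P}\phi\|$, and \eqref{eq:absP} gives
\[
\|(e^{i(x-y)P}-1)\phi\|^2\leq2|x-y|\,\langle\phi,|P|\phi\rangle\leq Cr^2 .
\]
Apply \eqref{eq:field} with $\Lambda=1/r$ to $(e^{i(x-y)P}-1)\phi$. This shows $|\|a(x)\phi\|-\pi^{-1/2}|\leq Cr^{1/2}$, and so $\langle\phi,V\phi\rangle\geq v(\RR)/\pi-Cr^{1/2}$. Using Lemma \ref{Lem:Basic}(3) we arrive at
\[
b\xi^2+\frac{v(\RR)}\pi+r^8\geq\langle\phi,H\phi\rangle\geq b\xi^2-2b|\xi|r^8+\langle\phi,T\phi\rangle+\frac{v(\RR)}\pi-Cr^{1/2},
\]
which is the claim.
\end{proof}

The last lemma is the only place where $v\neq0$ is used.

\begin{lemma}\label{Lem:Dressing}
There are $c_0>0$ and $N_2$, depending only on $b,v,R$ and $K$, such that
\[
\langle\phi,T\phi\rangle+\|(H-E)\phi\|\geq c_0
\]
for all $N\geq N_2$ and all normalized $\phi\in\cD(H)$.
\end{lemma}
\begin{proof}
We may assume $\|(H-E)\phi\|\leq1$, so that $\|\phi\|_+\leq C$. The function $\widehat v(k)=\int e^{-ikx}v(dx)$ is entire and not identically zero. Hence there are intervals $J_1\subset(2,4)$ and $J_2\subset(-1/2,1/2)$ with
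\[
\tau=\frac1{4\pi^2}\int_{J_1}\int_{J_2}\widehat v(k-l)\,dl\,dk\neq0 .
\]
Put $\alpha=a_{J_1}(0)$, $\beta=a_{J_2}(0)^*$, $X=\beta\alpha$ and $t=\|T^{1/2}\phi\|$. Then $\|\alpha\|+\|\beta\|\leq C$, and $\|\alpha\phi\|+\|\beta\phi\|\leq Ct$ by the Cauchy-Schwarz inequality. Both bounds persist if a factor $k$ or $k^2$ is inserted in the sums defining $\alpha$ and $\beta$. Since
\[
[X,b(\xi-P)^2+T]=-2b(\xi-P)[X,P]+b[[X,P],P]+[X,T],
\]
the expectation of this commutator in $\phi$ is bounded by $Ct$. As $|\langle\phi,[X,H]\phi\rangle|\leq C\|(H-E)\phi\|$, we obtain
\begin{equation}\label{eq:XV}
|\langle\phi,[X,V]\phi\rangle|\leq Ct+C\|(H-E)\phi\| .
\end{equation}
Let $F_1(x)=L^{-1}\sum_{k\in J_1}e^{-ikx}$ and $F_2(x)=L^{-1}\sum_{l\in J_2}e^{ilx}$. The anticommutation relations give
\[
\langle\phi,[X,V]\phi\rangle=\int\Big(F_1(x)F_2(x)-F_1(x)\langle\phi,a(x)\beta\phi\rangle-F_2(x)\langle a(x)\phi,\alpha\phi\rangle\Big)v(dx).
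\]
The third term is bounded by $Ct$. So is the second, because $a_{\{|k|\leq2\}}(x)$ is bounded, while $a_{\{|k|>2\}}(x)$ anticommutes with $\beta$ and satisfies \eqref{eq:high}. The integral of the first term is a Riemann sum which converges to $\tau$ as $N\to\infty$. For large $N$, \eqref{eq:XV} thus gives $|\tau|/2\leq Ct+C\|(H-E)\phi\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $0<r\leq1/2$. Take $\gamma$ and $N_1$ from Lemma \ref{Lem:Virial} with $\delta=r^8$, and put $N_0=\max\{N_1,N_2,r^{-2}\}$. Suppose that some $\omega\in[N_0/N,1]$ is $\gamma$-flat. Then $N\geq N_0$. In case (1) we combine Lemmas \ref{Lem:Virial} and \ref{Lem:Edge}, and in case (2) we use Lemma \ref{Lem:Virial} alone. Either way
\[
\langle\psi,T\psi\rangle+\|(H-E)\psi\|\leq Cr^{1/2}
\]
with $C$ independent of $r$. Fix $r$ so small that this contradicts Lemma \ref{Lem:Dressing}. Then $[N_0/N,1]$ contains no $\gamma$-flat scale.

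Consider $F(\omega)=\omega^{-\gamma}f(\omega)$ on this interval. Wherever $F(\omega)>1$ we have $f(\omega)\geq\omega^2$. As $\omega$ is not $\gamma$-flat, it follows that $\omega f'(\omega)>\gamma f(\omega)$, that is, $F'(\omega)>0$. So if $F$ exceeded $1$ at some point, it would increase from there on, contrary to $F(1)=f(1)\leq1$. Hence $F\leq1$, and
\[
\mu_{N,\xi}([E-\omega,E+\omega])\leq2f(\omega)\leq2\omega^\gamma\qquad\text{for }N_0/N\leq\omega\leq1 .
\]
The bound by $2\omega^\gamma$ is trivial for $\omega>1$. Applying it with $\omega+N_0/N$ in place of $\omega$ gives \eqref{eq:main} with $C=2N_0$.
\end{proof}

\appendix

\section{Proof of the pull-through formulas}
\begin{lemma}\label{Lem:Pull}
Let $\Lambda\geq4$, $\zeta\in\cZ$ and $|q|\leq1/2$, where $q=0$ is allowed. On $\cQ_N$ we have
\begin{align}
a_kH(\xi)&=(H(\xi-k)+k^2-1)a_k+w_k,\label{eq:pull1}\\
\rho_q(\zeta)H(\xi)&=H(\xi-q)\rho_q(\zeta)+2q\rho_q(m\zeta)+W_q(\zeta),\label{eq:pull2}
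\end{align}
where $\|w_k\phi\|\leq CL^{-1/2}\|\phi\|_+$ and
\[
\|W_0(\zeta)\phi\|_-\leq C_\Lambda\Lip(\zeta)\|\phi\|_+,\qquad\|(W_q(\zeta)-W_0(\zeta))\phi\|_-\leq C_\Lambda\Lip(\zeta)|q|\|\phi\|_+ .
\]
\end{lemma}
\begin{proof}
We have $a_kP=(P+k)a_k$ and $a_kT=(T+k^2-1)a_k$. Thus \eqref{eq:pull1} holds with
\[
w_k=[a_k,V]=L^{-1/2}\int e^{-ikx}a(x)\,v(dx),
\]
and the bound on $w_k$ follows from \eqref{eq:field}. Likewise, Lemma \ref{Lem:Algebra}(1) gives \eqref{eq:pull2} with $W_q(\zeta)=[\rho_q(\zeta),V]$. Define
\[
\alpha_q(x)=[a(x),\rho_q(\zeta)]=L^{-1/2}\sum_k\zeta(k-q/2)e^{i(k-q)x}a_k .
\]
Then
\[
\langle\eta,W_q(\zeta)\phi\rangle=\int\Big(\langle\alpha_{-q}(x)\eta,a(x)\phi\rangle-\langle a(x)\eta,\alpha_q(x)\phi\rangle\Big)v(dx).
\]
The norm of a fermionic annihilation operator is the $\ell^2$ norm of its coefficients. For $|x|\leq R$ this gives $\|\alpha_0(x)\|\leq C_\Lambda\Lip(\zeta)$ and $\|\alpha_{\pm q}(x)-\alpha_0(x)\|\leq C_\Lambda\Lip(\zeta)|q|$. The remaining bounds now follow from \eqref{eq:field}.
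\end{proof}

\section{Estimates away from the Fermi points}
For a contact interaction the domain of $H$ is not contained in $\cD(T)$. The following bounds take the place of such an inclusion.

\begin{lemma}\label{Lem:UV}
Let $\omega$ be $\gamma$-flat and $j\in\{1,2\}$.
\begin{enumerate}
\item[\textup{(1)}] $\|\rho_0(\zeta)\psi_j\|\leq C\theta\Lip(\zeta)$ for every real Lipschitz function $\zeta$.
\item[\textup{(2)}] Let $\Lambda\geq4$ and $|q|\leq1/2$, where $q=0$ is allowed, and let $\zeta$ vanish on $[-\Lambda,\Lambda]$. If $|\zeta(k)|\leq k^2$, then $|\langle\psi_j,\rho_q(\zeta)\psi_j\rangle|\leq C\theta^2\Lambda^{-1}$. If $|\zeta(k)|\leq|k|$, then $\|\rho_q(\zeta)\psi_j\|\leq C\theta\Lambda^{-1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $z=E+i\omega$, and recall that $(H-z)\psi_j=-i\omega\psi_{j-1}$ and $\|\psi_j\|_+\leq C\theta$. For $\lambda\geq2$ define the commuting operators
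\[
T_\lambda=\sum_{|k|>\lambda}k^2n_k,\qquad P_\lambda=\sum_{|k|>\lambda}|k|n_k,\qquad S=\sum_k\min\{|k^2-1|,1\}\,n_k .
\]
We first prove
\begin{equation}\label{eq:UV}
\langle\psi_j,T_\lambda\psi_j\rangle\leq C\theta^2\lambda^{-1},\qquad\|S\psi_j\|_+\leq C\theta,\qquad\|P_\lambda\psi_j\|\leq C\theta\lambda^{-1/4}.
\end{equation}
By \eqref{eq:pull1},
\[
(H(\xi-k)+k^2-1-z)a_k\psi_j=-i\omega a_k\psi_{j-1}-w_k\psi_j .
\]
By Lemma \ref{Lem:Basic}(1) there is a constant $\lambda_0\geq2$ such that the operator on the left has real part at least $k^2/2$ for $|k|>\lambda_0$. For such $k$ we have $a_k\psi_0=0$, and so $\|a_k\psi_j\|\leq C\theta L^{-1/2}k^{-2}$, first for $j=1$ and then for $j=2$. Summation gives the first bound in \eqref{eq:UV} for $\lambda\geq\lambda_0$. For $2\leq\lambda\leq\lambda_0$ it follows from $T_\lambda\leq2T$.

On $\cF_N$ we have $S=\rho_0(s)$ with $s(k)=\min\{k^2-2,0\}$, because $\rho_0(1)=0$. The function $s$ is Lipschitz and has compact support. By \eqref{eq:pull2} with $q=0$, the vector $\eta=S\psi_j\in\cQ_N$ satisfies
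\[
(H-z)\eta=-i\omega S\psi_{j-1}-W_0(s)\psi_j .
\]
Pair this with $\eta$, take the real part and use Lemma \ref{Lem:Basic}(2) to get
\[
c\|\eta\|_+^2\leq C\|\eta\|^2+\big(\|S\psi_{j-1}\|+C\theta\big)\|\eta\|_+ .
\]
For $t>0$ we have $S^2\leq tS^3+t^{-2}$. Also $0\leq S\leq T$, so $\|\eta\|^2\leq t\|\eta\|_+^2+t^{-2}\theta^2$. With a small $t$ we obtain $\|S\psi_j\|_+\leq C(\theta+\|S\psi_{j-1}\|)$. As $S\psi_0=0$, the second bound in \eqref{eq:UV} follows. The Cauchy-Schwarz inequality gives $P_\lambda^2\leq ST_\lambda$. Therefore $\|P_\lambda\psi_j\|^2\leq\|T_\lambda^{1/2}S\psi_j\|\,\|T_\lambda^{1/2}\psi_j\|$, which gives the third.

To prove (1), write $\zeta=c_1+c_2m+\zeta_1$ with $\zeta_1(\pm1)=0$. Then $|c_2|\leq\Lip(\zeta)$ and $|\zeta_1(k)|\leq2\Lip(\zeta)\,||k|-1|$. All operators involved are diagonal in the basis of Slater determinants of plane waves, and on $\cF_N$
\[
|\rho_0(\zeta)|\leq\Lip(\zeta)\,(|P|+2S+2P_2).
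\]
Now use \eqref{eq:UV}.

To prove (2), put $\zeta_k=\zeta(k-q/2)$ and let $p\in\{1,2\}$ be the assumed power. Then $|\zeta_k|\leq(2|l|)^p\,1_{\{|l|>\Lambda/2\}}$, both for $l=k$ and for $l=k-q$. For $p=2$ this gives
\[
|\langle\psi_j,\rho_q(\zeta)\psi_j\rangle|\leq\frac12\sum_k|\zeta_k|\big(\|a_{k-q}\psi_j\|^2+\|a_k\psi_j\|^2\big)\leq4\langle\psi_j,T_{\Lambda/2}\psi_j\rangle .
\]
For $p=1$, normal ordering and the Cauchy-Schwarz inequality give
\begin{align*}
\|\rho_q(\zeta)\psi_j\|^2&=\sum_k\zeta_k^2\|a_k\psi_j\|^2-\sum_{k,l}\zeta_k\zeta_l\langle a_{l-q}a_k\psi_j,a_{k-q}a_l\psi_j\rangle\\
&\leq\sum_k\zeta_k^2\|a_k\psi_j\|^2+\sum_{k,l}|\zeta_k\zeta_l|\,\|a_{l-q}a_k\psi_j\|^2\leq4\|P_{\Lambda/2}\psi_j\|^2 .
\end{align*}
Both claims now follow from \eqref{eq:UV}.
\end{proof}

\end{document}
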